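\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{s_{\min}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the circular law for weighted regular digraphs]
{A short proof of the circular law for random regular digraphs
with random edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cook's circular law for dense
random regular digraphs with i.i.d.\ edge weights. It gives almost sure
convergence for every weight distribution with a finite moment of order
greater than two, including discrete ones. In place of a least singular
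value estimate at a fixed shift, we bound the area of the pseudospectrum,
using the linear independence of eigenvectors with distinct eigenvalues.
No nets, Littlewood--Offord inequalities or enumeration of regular graphs
are needed.
\end{abstract}

\maketitle

\section{Introduction}

For an $n\times n$ matrix $M$, let $\mu_M=\frac1n\sum_k\delta_{\lambda_k(M)}$
be its empirical spectral distribution. A $0$--$1$ matrix is
\emph{$d$-regular} if all its row and column sums equal $d$. We write
$\circ$ for the entrywise product.

\begin{theorem}\label{thm:main}
Fix $p\in(0,1]$ and $\kappa>0$. Let $\xi$ be a complex random variable with
$\E\xi=0$, $\E|\xi|^2=1$ and $\E|\xi|^{2+\kappa}<\infty$. Let $A_n$ be a
uniformly random $d$-regular $n\times n$ matrix, where $d=\lfloor pn\rfloor$.
Let $X_n=(\xi_{ij})$ be a matrix of i.i.d.\ copies of $\xi$, independent of
$A_n$. Then, almost surely, $\mu_{(np)^{-1/2}A_n\circ X_n}$ converges weakly
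to the uniform probability measure on the unit disc. The joint law of the
matrices for different $n$ is arbitrary.
\end{theorem}

\subsection*{Previous results}
Cook \cite{Cook} proved this for $p\in(0,1)$ and $\kappa>2$, with convergence
in probability in general and almost sure convergence for standard real
Gaussian $\xi$. His proof relies on the least singular value theorems of
\cite{CookSSV} and of Rudelson and Zeitouni \cite{RZ}. It also uses a
separate estimate for moderately small singular values, a discrepancy theorem
for regular digraphs, the Canfield--McKay enumeration formula, the
Guionnet--Zeitouni concentration inequality and the Dozier--Silverstein limit
theorem.

Two later theorems contain parts of Cook's. Cook, Hachem, Najim and Renfrew
\cite{CHNR} proved convergence in probability, for $\kappa>2$, for every
doubly stochastic variance profile with entries $O(1/n)$. Their proof also
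relies on \cite{CookSSV}. Han and Song \cite{HS} recently treated all doubly
stochastic profiles whose largest entry tends to zero, using moments of the
determinant and Gurvits' permanent inequality. They need only finite variance
and a Dini condition on the concentration function of $\xi$. Their theorem
includes the almost sure Gaussian statement, but it excludes every law with an
atom, such as random signs.

For $p=1$, Theorem~\ref{thm:main} is due to Tao and Vu \cite{TV08}, who later
reached finite variance \cite{TV10}. Their proofs, and Jain's alternative
\cite{Jain}, use forms of inverse Littlewood--Offord theory. For sparse
i.i.d.\ masks, Sah, Sahasrabudhe and Sawhney \cite{SSS} proved convergence in
probability without nets, using an exposure process and the
Kolmogorov--Rogozin inequality.

\subsection*{What is new}
The main contribution is the proof. Beyond undergraduate linear algebra,
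analysis and probability, it uses only the bounded differences inequality.
Theorem~\ref{thm:main} contains both assertions of Cook's theorem. For $p<1$
and laws with atoms, the almost sure convergence and the weaker moment
assumption are, to my knowledge, also new.

The new idea is in Section~\ref{sec:pseudo}. Suppose that $m$ prescribed
distinct numbers are all eigenvalues of a random matrix, and that the
corresponding left eigenvectors are all nonzero in coordinate $i$. The right
eigenvectors are linearly independent. So, given the other rows, row $i$ must
satisfy $m$ independent linear equations, which is exponentially unlikely.
Counting roots of polynomials shows that a pseudospectrum of non-negligible
area contains many approximate configurations of this kind. This argument
gives no bound at a prescribed shift, but the circular law does not need one.

The other steps adapt known ideas. Section~\ref{sec:graph} reshuffles pairs of
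columns, as in \cite{CookSing,LLTTY,JSS}; bounds on zero submatrices appear in
\cite{CookSing,LLTTY}. Sections~\ref{sec:res} and~\ref{sec:end} follow the
Hermitization method of Girko and Bai (see \cite{BC}). The equations in
Section~\ref{sec:res} are a special case of the regularized master equations
of \cite{CHNR}.

\subsection*{Conventions}
Throughout, $n$ is large. The constants $C,c>0$, the $o(1)$ terms and the
threshold for $n$ depend only on $p$, $\kappa$, the law of $\xi$ and, in
Section~\ref{sec:end}, a test function. We write $\|\cdot\|$ for the Euclidean
or operator norm, $\smin$ for the least singular value, and $|\Omega|$ for the
area of a set $\Omega\subset\C$.

\section{The graph}\label{sec:graph}

Put $\ell=\lceil\log^2n\rceil$. Call a $d$-regular matrix $A$ \emph{good} if
$A_{I,J}\ne0$ for all sets $I$ of $\ell$ rows and $J$ of $\ell$ columns.

\begin{lemma}\label{lem:graph}
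The matrix $A_n$ is good with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
If the $\ell\times\ell$ block $I\times J$ is zero, then by averaging there is
a set $J'$ of $\ell$ columns, disjoint from $J$, such that $I\times J'$
contains at least $\ell^2d/n$ ones. We bound the probability that fixed
$I,J,J'$ have these two properties.

Pair the columns of $J$ with those of $J'$. Condition on all other columns and
on the vector sum of each pair. For each pair, what remains is to divide the
positions where the sum equals $1$ equally between the two columns. Every such
choice gives a $d$-regular matrix, so the divisions are uniform and
independent. A uniform half of a $2k$-set contains $t\le k$ given elements
with probability $\prod_{j=0}^{t-1}\frac{k-j}{2k-j}\le2^{-t}$. Our event, if it
is possible at all, requires at least $\ell^2d/n$ given positions to go to
$J'$. A union bound shows that $A_n$ fails to be good with probability at most
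$n^{3\ell}2^{-\ell^2d/n}\le n^{-2}$.
\end{proof}

From now on, fix a good matrix $A$ and put $Y=d^{-1/2}A\circ X_n$. All
estimates are uniform in $A$. We use goodness only in the following form:
\begin{equation}\label{eq:good}
\text{if $|I|\ge\ell$ and $|J|\ge\ell^2$, then }
\sum_{j\in J}A_{ij}\ge\ell\text{ for some }i\in I.
\end{equation}
Indeed, otherwise $\ell$ rows of $I$ would have ones in at most $\ell(\ell-1)$
columns of $J$, leaving an $\ell\times\ell$ zero block.

\section{The pseudospectrum has small area}\label{sec:pseudo}

Set
\[
m=\ell^2,\qquad \gamma=n^{-10m},\qquad \eps=\gamma^5,\qquad
\Omega=\{z\in\C:\smin(Y-z)\le\eps\}.
\]
Note that $\log(1/\eps)\le C\log^5n$.

\begin{proposition}\label{prop:area}
With probability at least $1-n^{-2}$, we have $\|Y\|\le n^2$ and
$|\Omega|\le1/n$.
\end{proposition}

For $z\in\C$, write $z_t=z+tn^{-6}$ for $1\le t\le m$. For a matrix $V$, let
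$V_J$ be the submatrix formed by the rows in $J$. The first lemma is the usual
proof that eigenvectors are independent, with error terms.

\begin{lemma}\label{lem:indep}
Let $M$ be an $n\times n$ matrix with $\|M\|\le n^2$, and let $z\in\C$.
Suppose that $V$ has unit columns $v_1,\dots,v_m$ with
$\|(M-z_t)v_t\|\le\eps$ for all $t$. Then $\smin(V_J)\ge\gamma$ for some set
$J$ of $m$ rows.
\end{lemma}

\begin{proof}
Let $a\in\C^m$ be a unit vector, and choose $t$ with $|a_t|\ge m^{-1/2}$. Put
\[
P=\prod_{j\ne t}\frac{M-z_j}{z_t-z_j}.
\]
The hypothesis gives $|z_j|\le n^2+1$, so each factor has norm at most $n^9$.
The $j$th factor maps $v_k$ to $\frac{k-j}{t-j}v_k$, up to an error of norm at
most $n^6\eps$. Applying the factors one at a time gives
$\|Pv_k-\mathbf 1_{k=t}v_k\|\le mn^{9m}\eps$. Hence
\[
n^{9m}\|Va\|\ge\|PVa\|\ge m^{-1/2}-m^2n^{9m}\eps\ge 1/n.
\]
In particular $V$ has rank $m$. Choose $J$ to maximize $|\det V_J|$. By
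Cramer's rule, the entries of $VV_J^{-1}$ have modulus at most $1$, so
$\|VV_J^{-1}\|\le n$. Thus $\|V_Ja\|\ge\|Va\|/n\ge n^{-9m-2}\ge\gamma$ for
every unit vector $a$.
\end{proof}

To detect the coordinates on which left approximate eigenvectors live, define
\[
Q(z)=\eps^2\bigl((Y-z)(Y-z)^*+\eps^2\bigr)^{-1}.
\]
The singular value decomposition gives
\begin{equation}\label{eq:Q}
\|Q(z)\|\le1,\qquad \|Q(z)(Y-z)\|\le\eps,\qquad Q(z)_{ii}\ge\tfrac12|w(i)|^2,
\end{equation}
where $w$ is any unit left singular vector of $Y-z$ with singular value at
most $\eps$.

Let $\mathcal E_i(z)$ be the event that both of the following hold.
\begin{enumerate}
\item[(a)] $Q(z_t)_{ii}\ge\gamma^3$ for all $1\le t\le m$.
\item[(b)] There are a matrix $V$ with unit columns $v_1,\dots,v_m$ and an
$m$-set $J$ such that $\|(Y-z_t)v_t\|\le\eps$ for all $t$,
$\smin(V_J)\ge\gamma$, and $\sum_{j\in J}A_{ij}\ge\ell$.
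\end{enumerate}
These conditions define a closed, hence measurable, set of pairs $(Y,z)$.

Since $\xi$ is not constant, there are $r>0$ and $q<1$ such that $\xi$ lies in
any given closed disc of radius $r$ with probability at most $q$. (Take $r$ to
be one fifth of the distance between two points of its support.) The next
lemma is a version of Odlyzko's observation \cite{Odl} that a random sign
vector lies in a subspace of codimension $k$ with probability at most $2^{-k}$.

\begin{lemma}\label{lem:row}
For every $i$ and $z$, we have $\PP(\mathcal E_i(z))\le q^\ell$.
\end{lemma}

\begin{proof}
Fix all rows of $Y$ except row $i$. Let $\mathcal X$ be the set of values of
row $i$ for which $\mathcal E_i(z)$ holds; we may assume it is nonempty. Fix
one $x^0\in\mathcal X$, its matrix $Y^0$, and $V,J$ as in (b) for $Y^0$.

Take any $x\in\mathcal X$, with its matrices $Y$ and $Q(z_t)$. Since
$Y-Y^0=e_i(x-x^0)$,
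\[
Q(z_t)_{ii}\,(x-x^0)v_t
=e_i^*Q(z_t)(Y-z_t)v_t-e_i^*Q(z_t)(Y^0-z_t)v_t .
\]
By \eqref{eq:Q} and (b), both terms on the right have modulus at most $\eps$.
So (a) gives $|(x-x^0)v_t|\le2\gamma^2$ for all $t$. Hence
$\|(x-x')V\|\le4\sqrt m\,\gamma^2$ for all $x,x'\in\mathcal X$. If $x$ and
$x'$ agree outside $J$, then $\smin(V_J)\ge\gamma$ gives
\[
\|x-x'\|\le4\sqrt m\,\gamma\le r/\sqrt d.
\]
Now also fix the entries of row $i$ outside $J$. The event then confines each
$\xi_{ij}$ with $j\in J$ and $A_{ij}=1$ to a fixed disc of radius $r$. There
are at least $\ell$ such variables, and they are independent. Fubini's theorem
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Let $S$ be the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le2n^2$. Let
$\Omega'$ be the set of $z\in S$ for which some $\mathcal E_i(z)$ holds.
Lemma~\ref{lem:row} gives $\E|\Omega'|\le16n^5q^\ell$, and
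$\E\|Y\|^2\le\E\tr YY^*=n$. By Markov's inequality, with probability at least
$1-n^{-2}$ we have $\|Y\|\le n^2$ and $|\Omega'|\le1/(2n)$. Assume this, so
that $\Omega\subset S$. The rest of the proof is deterministic.

Call $z$ \emph{steady} if none of the $n+1$ continuous real functions
\[
\zeta\mapsto\smin(Y-\zeta)-\eps,\qquad
\zeta\mapsto Q(\zeta)_{ii}-\gamma^3\quad(1\le i\le n)
\]
vanishes on the segment $[z,z_m]$. Each function has at most $2n$ zeros on any
horizontal line. Indeed, its zeros are roots of
\[
\det\bigl((Y-\zeta)(Y-\zeta)^*-\eps^2\bigr)\quad\text{or}\quad
\bigl(Q(\zeta)_{ii}-\gamma^3\bigr)\det\bigl((Y-\zeta)(Y-\zeta)^*+\eps^2\bigr),
\]
respectively. On the line these are polynomials in $\operatorname{Re}\zeta$ of
degree $2n$, with leading coefficients $1$ and $-\gamma^3$ (for the second,
use Cramer's rule). So the points of $S$ that are not steady have area at most
\[
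4n^2\cdot2n(n+1)\cdot mn^{-6}\le1/(2n).
\]

It remains to show that every steady $z\in\Omega$ lies in $\Omega'$. By
steadiness, $\smin(Y-z_t)\le\eps$ for all $t$. Let $v_t$ and $w_t$ be unit
right and left singular vectors for this singular value, and let $V$ and $W$
be the matrices with these columns. Apply Lemma~\ref{lem:indep} to $(Y,z,V)$
and to $(Y^*,\bar z,W)$. We obtain $m$-sets $J$ and $I$ with
$\smin(V_J)\ge\gamma$ and $\smin(W_I)\ge\gamma$. By \eqref{eq:good}, condition
(b) holds for some $i\in I$.

Row $i$ of $W$ has norm at least $\gamma$. So, by \eqref{eq:Q},
$Q(z_t)_{ii}\ge\gamma^2/(2m)>\gamma^3$ for some $t$. By steadiness,
$Q(z_t)_{ii}>\gamma^3$ for every $t$, which gives (a). Thus $z\in\Omega'$.
\end{proof}

\section{The regularized resolvent}\label{sec:res}

Put $\eta=(\log n)^{-6}$ and $N=z-Y$, and define
\[
H=\begin{pmatrix}\eta&N\\-N^*&\eta\end{pmatrix},\qquad
G=H^{-1}=\begin{pmatrix}
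\eta(NN^*+\eta^2)^{-1}&-N(N^*N+\eta^2)^{-1}\\
N^*(NN^*+\eta^2)^{-1}&\eta(N^*N+\eta^2)^{-1}\end{pmatrix}.
\]
Denote the four blocks of $G$ by $G^{11},G^{12},G^{21},G^{22}$, and set
\[
h(z)=\frac1n\tr G^{11},\qquad g(z)=\frac1n\tr G^{21},\qquad
g_0(z)=\frac{\bar z}{\max(1,|z|^2)}.
\]

\begin{proposition}\label{prop:res}
Uniformly in $z\in\C$,
\[
\E h\le2,\qquad \E g=g_0+o(1),\qquad
\E|h-\E h|^4+\E|g-\E g|^4\le Cn^{-2}\eta^{-4}.
\]
\end{proposition}

\begin{proof}
A matrix whose Hermitian part is at least $\eta$ has an inverse of norm at
most $1/\eta$. This applies to $H$, to its principal submatrices, and to $T_i$
below.

\smallskip\noindent\emph{Step 1: concentration.}
The bounded differences inequality \cite{McD} says the following. If a real
function $F$ of $n$ independent variables changes by at most $L$ when one
variable is changed, then $\PP(|F-\E F|\ge s)\le2\exp(-2s^2/(nL^2))$.

Let $B$ be deterministic with $\|B\|\le1$. Changing one row of $Y$ changes $H$
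by a matrix of rank at most $2$. It therefore changes $G$ by a matrix of rank
at most $2$ and norm at most $2/\eta$, and $\tr BG$ by at most $4/\eta$.
Applying the inequality to the real and imaginary parts gives
\begin{equation}\label{eq:conc}
\E|\tr BG-\E\tr BG|^4\le Cn^2\eta^{-4}.
\end{equation}
This proves the third assertion.

\smallskip\noindent\emph{Step 2: the Schur complement.}
Let $\Gamma_i$ be the $2\times2$ submatrix of $G$ on the indices $i,n+i$. Put
\[
\alpha_i=\eta+\frac1d\sum_jA_{ij}\,\E G^{22}_{jj},\qquad
\beta_i=\eta+\frac1d\sum_jA_{ji}\,\E G^{11}_{jj},\qquad
T_i=\begin{pmatrix}\alpha_i&z\\-\bar z&\beta_i\end{pmatrix}.
\]
Note that $\alpha_i,\beta_i\ge\eta$. We claim that
$\E\|\Gamma_i^{-1}-T_i\|\le n^{-c}$.

Delete the rows and columns $i,n+i$ of $H$, invert, and pad with zeros to
obtain a $2n\times2n$ matrix $R$. Let $x$ and $y$ be row $i$ and column $i$ of
$Y$, with the entry $Y_{ii}$ replaced by $0$. Then $x,y,R$ are independent. By
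the block inversion formula, $G-R$ has rank at most $2$, and
\[
\Gamma_i^{-1}=\begin{pmatrix}
\eta+xR^{22}x^*& z-Y_{ii}-xR^{21}y\\
-\bar z+\overline{Y_{ii}}-y^*R^{12}x^*&\eta+y^*R^{11}y
\end{pmatrix}.
\]
We have $\E|Y_{ii}|^2\le1/d$. The entries of $x$ and $y$ are independent and
centered, with variance at most $1/d$, and each block of $R$ has squared
Hilbert--Schmidt norm at most $n/\eta^2$. Expanding the squares shows that
$xR^{21}y$, $y^*R^{12}x^*$ and the off-diagonal parts of the two quadratic
forms each have second moment at most $2n/(d\eta)^2$.

The diagonal part of $xR^{22}x^*$ is
$\frac1d\sum_jA_{ij}|\xi_{ij}|^2R^{22}_{jj}$. We turn it into $\alpha_i-\eta$
by three replacements, and bound each error in $L^1$.
\begin{itemize}
\item Replace $|\xi_{ij}|^2$ by $1$. The variable
$|\xi|^2\mathbf 1_{|\xi|\le n^{1/4}}$ has variance at most $n^{1/2}$, and
$\E|\xi|^2\mathbf 1_{|\xi|>n^{1/4}}\le Cn^{-\kappa/4}$. So the error is at
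most $\eta^{-1}(n^{1/4}d^{-1/2}+Cn^{-\kappa/4})$.
\item Replace $R$ by $G$. By the rank bound, the error is at most $4/(d\eta)$.
\item Replace $G$ by $\E G$. By \eqref{eq:conc}, the error is at most
$C\sqrt n/(d\eta)$.
\end{itemize}
The same replacements turn the diagonal part of $y^*R^{11}y$ into
$\beta_i-\eta$. This proves the claim. Since
$\Gamma_i-T_i^{-1}=\Gamma_i(T_i-\Gamma_i^{-1})T_i^{-1}$, we conclude that
\begin{equation}\label{eq:self}
\left\|\E\Gamma_i-\frac1{|z|^2+\alpha_i\beta_i}
\begin{pmatrix}\beta_i&-z\\ \bar z&\alpha_i\end{pmatrix}\right\|
\le\eta^{-2}n^{-c}\le\eta^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: a maximum principle.}
Let $a$ be the smallest and $b$ the largest of the $2n$ numbers
$\alpha_i,\beta_i$, and put $D=|z|^2+ab$. For $\alpha,\beta\in[a,b]$, the
number $\beta/(|z|^2+\alpha\beta)=(\alpha+|z|^2/\beta)^{-1}$ lies in
$[a/D,b/D]$. So by \eqref{eq:self}, every diagonal entry of $\E G$ lies in
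$[a/D-\eta^2,\,b/D+\eta^2]$. Because $A$ is $d$-regular, both $a-\eta$ and
$b-\eta$ are averages of such entries. Thus $a-\eta\ge a/D-\eta^2$ and
$b-\eta\le b/D+\eta^2$, that is,
\[
\frac{\eta-\eta^2}{a}\le1-\frac1D\le\frac{\eta+\eta^2}{b}.
\]
It follows that $D>1$ and $b/a=1+o(1)$. If $b\le\sqrt\eta$, then
$D\le|z|^2+\eta$. Otherwise $1-1/D\le2\sqrt\eta$. Since $D\ge\max(1,|z|^2)$,
in both cases
\[
D=\max(1,|z|^2)+o(1).
\]
Hence $ab\le1+o(1)$, so $b\le1+o(1)$ and $|z|^2+\alpha_i\beta_i=D+o(1)$ for
all $i$. We get $\E h\le b/D+\eta^2\le2$. Averaging the lower left entry in
\eqref{eq:self} over $i$ gives $\E g=g_0+o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Fix $f\in C_c^\infty(\C)$, supported in a disc $K$. Integrals are with respect
to area unless indicated otherwise. By Propositions~\ref{prop:area}
and~\ref{prop:res} and the inequalities of H\"older and Markov, the event
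\begin{equation}\label{eq:event}
\|Y\|\le n^2,\qquad|\Omega|\le\frac1n,\qquad
\int_K\bigl(|h-\E h|+|g-\E g|\bigr)\le\eta
\end{equation}
fails with probability at most $n^{-2}+Cn^{-2}\eta^{-8}\le n^{-3/2}$. Assume
that it holds, and put
\[
u(z)=\frac1n\log|\det(z-Y)|,\qquad
u_\eta(z)=\frac1{2n}\log\det(NN^*+\eta^2)\ge u(z).
\]

We first show that $\int_K(u_\eta-u)=o(1)$. For $z\notin\Omega$, all singular
values $s_k$ of $N$ exceed $\eps$. The inequality $\log(1+\tau)\le\tau$ can be
rewritten as $\log(1+\tau)\le\frac{\tau}{1+\tau}(1+\log(1+\tau))$. Taking
$\tau=\eta^2/s_k^2\le\eps^{-2}$ gives
\[
u_\eta-u=\frac1{2n}\sum_k\log\Bigl(1+\frac{\eta^2}{s_k^2}\Bigr)
\le\frac{C\log^5n}{n}\sum_k\frac{\eta^2}{s_k^2+\eta^2}
=\frac{Ch}{\log n}.
\]
Since $\int_Kh\le2|K|+\eta$, the integral over $K\setminus\Omega$ is $o(1)$.
On $\Omega$ we use $u_\eta\le\log(3n^2)$ and
$-u(z)\le\frac1n\sum_k\log_+(1/|z-\lambda_k(Y)|)$. The function
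$\log_+(1/|z|)$ is square integrable, so the Cauchy--Schwarz inequality gives
\[
\int_\Omega(u_\eta-u)\le|\Omega|\log(3n^2)+C|\Omega|^{1/2}=o(1).
\]

Let $\partial$ and $\bar\partial$ be the Wirtinger derivatives, so that
$\Delta=4\partial\bar\partial$. We have $\Delta u=2\pi\mu_Y$ in the sense of
distributions, and differentiating the determinant gives $2\partial u_\eta=g$.
By \eqref{eq:event} and Proposition~\ref{prop:res}, $\int_K|g-g_0|=o(1)$.
Finally, $g_0$ is Lipschitz and equals $\bar z$ inside the unit disc and $1/z$
outside, so $\bar\partial g_0=\mathbf 1_{|z|<1}$. Integrating by parts,
\begin{align*}
\int f\,d\mu_Y
&=\frac1{2\pi}\int u_\eta\,\Delta f+o(1)
=-\frac1\pi\int g\,\bar\partial f+o(1)\\
&=-\frac1\pi\int g_0\,\bar\partial f+o(1)
=\frac1\pi\int_{|z|<1}f+o(1).
\end{align*}
The error is bounded by a deterministic sequence that tends to zero and does
not depend on the good matrix $A$.

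Now take $A=A_n$ to be random. By Lemma~\ref{lem:graph} and the independence
of $A_n$ and $X_n$, the last estimate fails with probability at most
$n^{-2}+n^{-3/2}$, which is summable. Apply the Borel--Cantelli lemma to each
$f$ in a countable subset of $C_c^\infty(\C)$ that is uniformly dense in
$C_c(\C)$. Almost surely, $\mu_Y$ converges vaguely to the uniform measure on
the unit disc. The limit is a probability measure, so the convergence is weak.
Since $d/(np)\to1$, the same holds for $(np)^{-1/2}A_n\circ X_n$. \qed

\end{document}
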